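\documentclass[a4paper,12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{constr}{Construction}[section]

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\FF}{\mathbb{F}}

\title{Short proofs on 1-cross intersecting set pair systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Disjoint pairs $(A_i,B_i)$, $1\le i\le m$, form a $1$-cross intersecting set pair system if $|A_i\cap B_j|=1$ whenever $i\ne j$. F\"uredi, Gy\'arf\'as and Kir\'aly showed that $m$ is
\begin{itemize}
\item at most $\bigl(\lfloor\frac n2\rfloor+1\bigr)\bigl(\lceil\frac n2\rceil+1\bigr)$ if $|A_i|\le 2$, $|B_i|\le n$ and $n\ge4$,
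\item at most $\frac12n^2+n+1$ if $|A_i|,|B_i|\le n$ and both families are linear.
\end{itemize}
We give a short proof of each bound from the definitions. The first needs the size of only one set $B_i$. The second comes from counting the sets that meet both $A_i$ and $B_i$.
\end{abstract}

\section{Introduction, results}

Let $m\ge2$, and let $\cA=\{A_i\}_{i=1}^m$ and $\cB=\{B_i\}_{i=1}^m$ be families of finite sets. We call $(\cA,\cB)$ a \emph{cross intersecting set pair system} (SPS) of \emph{size} $m$ if $A_i$ and $B_j$ are disjoint exactly when $i=j$. It is \emph{$(a,b)$-bounded} if all $|A_i|\le a$ and all $|B_i|\le b$. By a theorem of Bollob\'as~\cite{BO}, such a system has $m\le\binom{a+b}{a}$.

F\"uredi, Gy\'arf\'as and Kir\'aly~\cite{FGK} began the study of \emph{$1$-cross intersecting} systems, those with
\[
|A_i\cap B_i|=0 \quad\text{and}\quad |A_i\cap B_j|=1\quad (i\ne j).
\]
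For these systems and $a,b\ge2$, Holzman~\cite{Hol} improved Bollob\'as' bound by a factor $29/30$, and Kostochka, McCourt and Nahvi~\cite{KMN} by a factor $5/6$. Recently King, Magnan and Palmer~\cite{KMP} proved $m\le e^{\sqrt{ab}}$.

The main results of~\cite{FGK} concern two situations in which the maximum size is only quadratic, and these general estimates do not imply them. The next two subsections state the results and explain what is simplified here. The upper bounds are proved in Sections~\ref{graphs} and~\ref{linear}, without using any earlier result. Section~\ref{constructions} contains the constructions.

\subsection{$(2,n)$-bounded 1-cross intersecting SPS}

The following is Theorem~1.4 of~\cite{FGK}.

\begin{restatable}{thm}{thmtwo}\label{two}
For $n\ge2$, the largest size of a $(2,n)$-bounded $1$-cross intersecting SPS is
\[
\max\Bigl\{2n+1,\ \bigl(\lfloor\tfrac n2\rfloor+1\bigr)\bigl(\lceil\tfrac n2\rceil+1\bigr)\Bigr\}.
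\]
\end{restatable}

The maximum is $5$ for $n=2$ and $7$ for $n=3$. For $n\ge4$ it equals the second term.

As in~\cite{FGK}, we regard $\cA$ as a graph and show by parity that it is an odd cycle or a forest. The forest is the main case. There the original proof establishes a lemma on trees other than stars, replaces such a tree by two stars, redefines all the $B_i$, and checks that the new system is still bounded. It repeats this until only stars remain, and then counts. We leave the system as it is and get the bound from the set $B_i$ belonging to one pendant edge.

The closest later argument is that of Cambie, Kim, Lee, Liu and Tran~\cite[Section~5]{CKLLT}, who bound the number of vertices of such a system. They also use the colour classes of the trees and pendant edges, in an induction that evaluates $\sum_i|B_i\cap V(T)|$ over the edges $A_i$ of a tree $T$. This recovers the tree lemma of~\cite{FGK}. Neither the lemma nor the sum is needed below.

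\subsection{1-cross intersecting SPS in linear hypergraphs}

The family $\cA$ is \emph{linear} if $|A_i\cap A_j|\le1$ for all $i\ne j$, and \emph{$1$-intersecting} if equality always holds. We write $d_\cA(v)$ and $d_\cB(v)$ for the number of members of $\cA$ and of $\cB$ containing the vertex $v$. The case $a=b=n$ of the next statement is Theorem~1.6 of~\cite{FGK}.

\begin{restatable}{thm}{thmlin}\label{lin}
If $\cA$ and $\cB$ are linear and form an $(a,b)$-bounded $1$-cross intersecting SPS of size $m$, then $m\le\frac12(ab+a+b)+1$. In particular, $m\le\frac12n^2+n+1$ when $a=b=n$.
\end{restatable}

Two ideas of our proof come from~\cite{FGK}: counting the vertex pairs that join two sets, and finishing with $\sum_v(d_\cA(v)-d_\cB(v))^2\ge0$. There the count is made between $A_i$ and $A_j$. Since these may intersect, it requires two cases and a preliminary bound on the degrees. It gives $m\le\frac12n^2+n+\frac32$, after which equality has to be excluded, and $n=2$ is handled by Theorem~\ref{two}. We count between $A_i$ and $B_i$ instead. These are always disjoint, and every other set is already known to meet one of them. All the steps just listed then disappear.

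The remaining main result of~\cite{FGK}, its Theorem~1.7, already has a short proof. We include that proof for completeness and claim no novelty for it.

\begin{restatable}{thm}{thmint}\label{int}
Let $n\ge3$. If $\cA$ and $\cB$ are $1$-intersecting and form an $(n,n)$-bounded $1$-cross intersecting SPS of size $m$, then $m\le\binom n2+1$. For $n\ge4$, equality forces $|A_i|=|B_i|=n$ for all $i$ and $d_\cA(v)+d_\cB(v)=n$ for all vertices $v$ of the system.
\end{restatable}

The last condition says that $\cA\cup\cB$ is $n$-regular.\footnote{In the arXiv version of~\cite{FGK} this regularity is spelled out as $d_\cA(v)=d_\cB(v)=n$, which is a misprint. The sets $A_i=\{0,1,4,6\}+i$ and $B_i=A_i+7$ modulo $14$, $1\le i\le7$, give equality for $n=4$, and each vertex lies in four of them in total.} Construction~\ref{plane}, also from~\cite{FGK}, shows that for $a=b=n$ the constant $\frac12$ in Theorems~\ref{lin} and~\ref{int} cannot be lowered.

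\section{$(2,n)$-bounded SPS -- upper bound}\label{graphs}

\thmtwo*

\begin{proof}
Both terms are attained, by Constructions~\ref{cycle} and~\ref{stars}, so only the upper bound is needed. The sets $A_i$ are nonempty and distinct. Add a new private vertex to each $A_i$ of size one. Then $\cA$ is a simple graph with $m$ edges and no isolated vertices.

Suppose that $\cA$ contains a cycle $C$ of length $c$. For every $i$,
\[
2\,|B_i\cap V(C)|=\sum_{A_j\in C}|A_j\cap B_i|=
\begin{cases}c-1&\text{if }A_i\in C,\\ c&\text{if }A_i\notin C.\end{cases}
\]
The first line shows that $c$ is odd and at most $2n+1$. So the second line never occurs, and $m=c\le2n+1$.

Now let $\cA$ be a forest with $k$ components. Denote the two colour classes of the $j$th component by $X_j$ and $Y_j$, where $|X_j|\ge|Y_j|\ge1$. Put
\[
s=\sum_{j=1}^k|Y_j|,\qquad d=\max_j\bigl(|X_j|-|Y_j|\bigr),
\]
and let the maximum be attained at $j=1$. The first component has $|X_1|+|Y_1|-1<2|X_1|$ edges, so $X_1$ contains a leaf $x$. Let $A_i$ be the edge at $x$. Then $B_i\cup\{x\}$ has exactly one vertex on \emph{every} edge of $\cA$. It therefore contains a colour class of each component, and in the first component this class is $X_1$. Hence
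\[
n+1\ge|X_1|+\sum_{j>1}|Y_j|=s+d.
\]
On the other hand,
\[
m=\sum_{j=1}^k\bigl(|X_j|+|Y_j|-1\bigr)\le2s+k(d-1).
\]
If $d=0$, this gives $m\le2s-1\le2n+1$. If $d\ge1$, then $k\le s$ gives
\[
m\le s(d+1)\le s(n+2-s)\le\bigl(\lfloor\tfrac n2\rfloor+1\bigr)\bigl(\lceil\tfrac n2\rceil+1\bigr).\qedhere
\]
\end{proof}

\section{Linear SPS -- upper bounds}\label{linear}

\thmlin*

\begin{proof}
Fix $i$, and consider those sets $A_j$ and $B_j$ with $j\ne i$ that meet both $A_i$ and $B_i$. Each contains two distinct vertices $x\in A_i$ and $y\in B_i$. No two sets of the system share two vertices, so there are at most $|A_i||B_i|\le ab$ such sets. As $A_j$ always meets $B_i$, it is one of them exactly when $|A_i\cap A_j|=1$. Likewise, $B_j$ is one of them exactly when $|B_i\cap B_j|=1$. Thus
\[
\sum_{j\ne i}\bigl(|A_i\cap A_j|+|B_i\cap B_j|\bigr)\le ab.
\]
The missing term $j=i$ is at most $a+b$. Adding it and summing over $i$, we get
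\begin{align*}
m(ab+a+b)&\ge\sum_{i,j}\bigl(|A_i\cap A_j|+|B_i\cap B_j|\bigr)=\sum_v\bigl(d_\cA(v)^2+d_\cB(v)^2\bigr)\\
&\ge2\sum_vd_\cA(v)d_\cB(v)=2\sum_{i,j}|A_i\cap B_j|=2m(m-1).
\end{align*}
Division by $2m$ finishes the proof.
\end{proof}

\thmint*

\begin{proof}[Proof (following \cite{FGK})]
We have $n+1\le\binom n2+1$, strictly if $n\ge4$, so we may assume $m\ge n+2$. Suppose that $n+1$ of the sets contain a vertex $v$. Choose a pair $(A_i,B_i)$ that includes none of these $n+1$ sets. One member of this pair avoids $v$, and it meets the $n+1$ sets in distinct vertices, which is impossible. So $d_\cA(v)+d_\cB(v)\le n$ for all $v$. Every set $L$ of the system meets exactly $2m-2$ others, each in one vertex. Hence
\[
2m-2=\sum_{v\in L}\bigl(d_\cA(v)+d_\cB(v)-1\bigr)\le n(n-1).
\]
Equality requires $|L|=n$ and $d_\cA(v)+d_\cB(v)=n$ for every $v\in L$.
\end{proof}

\section{Constructing large 1-cross intersecting SPS}\label{constructions}

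The examples in this section are those of~\cite{FGK}, with minor changes. The first two complete the proof of Theorem~\ref{two}.

\begin{constr}\label{cycle}
Modulo $2n+1$, take $A_i=\{i,i+1\}$ and $B_i=\{i+2,i+4,\dots,i+2n\}$. Deleting $A_i$ from the cycle $\cA$ leaves a path, and $B_i$ consists of every second vertex of this path, with both ends omitted. So the system is $1$-cross intersecting and $(2,n)$-bounded, and has size $2n+1$.
\end{constr}

\begin{constr}\label{stars}
Let $\cA$ consist of $\lfloor n/2\rfloor+1$ disjoint stars with $\lceil n/2\rceil+1$ edges each. For an edge $A_i$, let $B_i$ consist of the other $\lceil n/2\rceil$ leaves of its star and the centres of the other $\lfloor n/2\rfloor$ stars. Then $|B_i|=n$, and $B_i$ misses $A_i$ and meets every other edge once. The size is $(\lfloor n/2\rfloor+1)(\lceil n/2\rceil+1)$.
\end{constr}

\begin{constr}\label{plane}
Let $g(n)$ be the largest size of a system satisfying the hypotheses of Theorem~\ref{int}. Such a system also satisfies those of Theorem~\ref{lin} with $a=b=n$. We show that $g(n)\ge\frac12n^2-O(n^{1.525})$.

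First, for every prime $q\ge5$,
\begin{equation}\label{ext}
g(t)\ge\tfrac12(q-1)\quad\Longrightarrow\quad g(q+t)\ge\tfrac12q(q-1).
\end{equation}
Indeed, for each slope $\delta\in\FF_q$ take a copy, on new vertices, of such a system that is $(t,t)$-bounded and has size $(q-1)/2$. Enlarge each of its $q-1$ sets by a line of slope $\delta$ in $\FF_q^2$, using different lines for different sets. Two sets with different slopes now share exactly one point. Two sets with the same slope intersect as they did before. This proves~\eqref{ext}.

Next let $p\ge5$ be a prime. Arrange $p-1$ empty sets in pairs, and give any two that are not paired a new common vertex. This shows $g(p)\ge(p-1)/2$, so $g(2p)\ge p(p-1)/2$ by~\eqref{ext}.

For large $n$, Bertrand's postulate gives a prime $p$ with $\sqrt n+1\le p\le3\sqrt n$. Let $q$ be the largest prime not exceeding $n-2p$. Since $p(p-1)\ge n>q$, we may apply~\eqref{ext} with $t=2p$ and obtain $g(n)\ge q(q-1)/2$. Finally, Baker, Harman and Pintz~\cite{BHP} proved that $[x-x^{0.525},x]$ contains a prime for all large $x$. Hence $q=n-O(n^{0.525})$, and the estimate follows.
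\end{constr}

\section{Open problems}

For $n=2$, Construction~\ref{cycle} has both families linear and attains the bound of Theorem~\ref{lin}. For large $n$ a gap of order $n^{1.525}$ remains between that bound and Construction~\ref{plane}, and it would be interesting to find the true second-order term. The proof of Theorem~\ref{two} relies on the fact that only two subsets of a tree meet every edge exactly once. We do not know what should replace this fact for $(3,n)$-bounded systems.

\end{document}
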